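# Addressing Is Paid for Once: Quantifier Number and Circuit Depth on Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Locating one position in an $n$-bit string takes about $\log n$ first-order quantifiers. We show that this price need be paid only once, and that the remaining cost is controlled by circuit depth. With the linear order as the only built-in relation, every $\mathsf{AC}^0$ function and every regular language can be defined with $\log n+O(1)$ quantifiers. Every function with polynomial-size formulas can be defined with $(1+o(1))\log n$ quantifiers, so a lower bound of $(1+\varepsilon)\log n$ for any language in $\mathsf{NP}$ would prove $\mathsf{NP}\not\subseteq\mathsf{NC}^1$. Conversely, for functions of a few numbers written in unary, depth yields a matching additive lower bound. As applications, we determine how many quantifiers numerical predicates can save, and we show that sets of $N$ strings need $(1+o(1))\max\{\log n,\ \log N/\log\log N\}$ quantifiers in the worst case, for every $N$.

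## 1 Introduction

What forces a first-order (FO) sentence about an $n$-bit string to use many quantifiers? One cause is well understood. Pinning down a position takes about $\log n$ quantifiers, as Ehrenfeucht–Fraïssé games show. Those games can show no more, because every property of $n$-element ordered structures has quantifier rank at most $\log n+3$ [7]. Immerman [7] therefore proposed counting quantifiers, and gave a game for the count, now called the *multi-structural* (MS) game [5]. He proved that $O(\log n)$ quantifiers suffice for each language in $\mathsf{NL}$. A superlogarithmic lower bound for a language in $\mathsf{NP}$ would thus separate the two classes. This left room to hope for smaller advances, such as a lower bound of $2\log n$.

Carmosino et al. [2] introduced *parallel play* and used it to separate sets of strings of given sizes. They asked whether $3\log_3 n$ quantifiers are needed to define a single string, how many quantifiers particular properties need, and how much numerical predicates such as BIT help. The follow-up paper [3] lowered the first bound to $(1+\varepsilon)\log n+O(1)$, for all sets of polynomial size.

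In this paper, we bound quantifier number by circuit complexity. Write $q(f)$ for the number of quantifiers needed to define $f:\{0,1\}^n\to\{0,1\}$.

**Theorem A.** *For all sufficiently large $n$:*

1. *If $f$ has an unbounded fan-in circuit of depth $d$ and size $n^c$, with $1\le c\le\frac14\log\log n$, then $q(f)\le\log n+O(cd)$.*
2. *If $f$ has a formula of size $L\ge n$, then $q(f)\le\log n+O(\log L/\log\log n)$.*

So any argument that proves $q(f)\ge(1+\varepsilon)\log n$ also proves a formula lower bound of $n^{\Omega(\varepsilon\log\log n)}$. The obstacle to explicit lower bounds begins, up to lower-order terms, at the point where quantifier rank stops.

The additive dependence on depth is necessary. Let $g$ be a function of $m$ numbers, let $f_g$ be the same function with its arguments written in unary on $n$ bits, and let $D_n(g)$ be the least depth of a circuit of fan-in $n$ for $g$.

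**Theorem B.** *For fixed $m$, large $n$ and nonconstant $g$,*
$$\log(n/m)+\tfrac12D_n(g)-5\ \le\ q(f_g)\ \le\ \log n+O(D_n(g)+1).$$

Finally, let $Q(n,N)$ be the largest value of $q(f)$ over functions with at most $N$ ones.

**Theorem C.** *We have $Q(n,1)\le\lceil\log n\rceil+3$. For each fixed integer $c\ge1$ and all large $n$,*
$$\log n+c-2\log c-5\ \le\ Q(n,n^c)\ \le\ \log n+c+O(1).$$
*Uniformly for $4\le N\le2^n$, we have $Q(n,N)=(1+o(1))\max\{\log n,\ \log N/\log\log N\}$.*

Our unconditional lower bounds beyond $\log n$ use counting. We do not give an explicit function that needs $\log n+\omega(1)$ quantifiers.

**Paying Once: High-Level Idea.** Under parallel play, a Boolean combination of $\log n$-quantifier tests costs little more than one test, since only one is carried out along any line of play. The difficulty is that one test uses the whole budget and examines a single distance, whereas a numerical predicate involves several positions. We copy each position, in a constant number of moves, into its residues modulo numbers near $\sqrt n$. Checking a copy is a single distance test. Examining a residue takes only half the budget, and the other half suffices to spell out all the residues in the order type of the pebbles.

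**Earlier Work.** Our distance test extends the halving strategy of [2] from thresholds to arbitrary sets. Storing information in order types also comes from [2]. Using a quantifier to select a subformula goes back to Stockmeyer and Meyer [13] and Immerman [7], and collapsing $\Theta(\log\log n)$ levels of a formula at a time is a classical depth reduction [4]. Fagin et al. [6] eliminate BIT by substituting a formula of logarithmic size for each occurrence, at a multiplicative cost. Our cost is additive, and the predicates are arbitrary.

**Outline of the Paper.** Section 2 fixes notation. Section 3 turns parallel play into a small calculus. Section 4 treats relations on linear orders, and Section 5 proves the results on strings, which Table 1 summarizes. Section 6 lists open problems.

| Property of $n$-bit strings | Earlier upper bound | This paper | Proved in |
|---|---|---|---|
| Nonuniform $\mathsf{AC}^0$ | $O(\log n)$ if uniform [7] | $\log n+O(1)$ | Theorem 12 |
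| Nonuniform $\mathsf{NC}^1$ | $O(\log n)$ if uniform [7] | $(1+o(1))\log n$ | Theorem 13 |
| Regular | $O(\log n)$ [7] | $\log n+O(1)$ | Theorem 15 |
| One string | $(1+\varepsilon)\log n+O(1)$ [3] | $\lceil\log n\rceil+3$ | Proposition 20 |
| $n^c$ strings | $(1+\varepsilon)\log n+O(1)$ [3] | $\log n+c+O(1)$ | Theorem 21 |

*Table 1: Upper bounds on quantifier number.*

## 2 Preliminaries

Logarithms have base $2$. Constants in $O(\cdot)$ are absolute unless a subscript indicates otherwise. We take $n$ to be sufficiently large in terms of any fixed parameters.

### 2.1 Strings and Boards

An $n$-bit string is a structure on the positions $\{0,\dots,n-1\}$ with the order $<$, constants $\mathsf{min}$ and $\mathsf{max}$, and a unary relation $S$ marking the ones. A *board* is a string with pebbles on some positions, that is, with values for some variables.

The number $q(f)$ is the least number of quantifiers in a sentence whose $n$-bit models are exactly $f^{-1}(1)$. As in [2, 3], the sentence may depend arbitrarily on $n$. Equivalently, $q(f)$ is the number of rounds Spoiler needs in the MS game on $(f^{-1}(1),f^{-1}(0))$ [5, 7]. We work directly with formulas, and may assume that they are prenex.

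We use the following consequence of the Ehrenfeucht–Fraïssé theorem for linear orders and its compatibility with concatenation [11, Chapter 3].

**Fact 1.** *Suppose a board contains at least $2^j$ consecutive zeros, none of which carries a pebble or is an endpoint. Changing the length of this stretch to any other value at least $2^j$ preserves the truth of all formulas with at most $j$ quantifiers.*

### 2.2 Circuits

Circuits have AND and OR gates, and their inputs are literals and constants. Size counts gates and inputs. We write $D_n(g)$ for the least depth of a circuit for $g$ with fan-in at most $n$. A Boolean *formula* has fan-in two, and its size is its number of leaves. The classes $\mathsf{AC}^0$ and $\mathsf{NC}^1$ are nonuniform.

**Fact 2** (Spira [12]). *A formula of size $L$ is equivalent to a formula of depth $O(\log L)$.*

## 3 Parallel Play

We begin with the logical form of the Parallel Play Lemma of [2].

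**Lemma 3** (Parallel Play). *Let $\alpha_i$ and $\psi_i$ be quantifier-free, and let $\mathbf Q\bar y$ be a quantifier prefix whose variables do not occur in any $\alpha_i$. On every board where at most one $\alpha_i$ holds,*
$$\bigvee_i\big(\alpha_i\wedge\mathbf Q\bar y\,\psi_i\big)\quad\equiv\quad\mathbf Q\bar y\bigvee_i(\alpha_i\wedge\psi_i).$$

*Proof.* If $\alpha_i$ holds, both sides reduce to $\mathbf Q\bar y\,\psi_i$. If none holds, both are false. ∎

To apply this freely, we give all formulas the same prefix.

**Definition 4.** A *query* is a property of boards on $n$-bit strings. Its *cost* is the least $k$ such that it is defined by a prenex formula whose $k$ quantifiers strictly alternate and end with $\forall$.

For $2\le\mu\le n$, we define $\mathrm{cost}_\mu$ in the same way, with two changes. The formula may use extra free variables $p_1,\dots,p_\mu$, called *markers*, and it need only be correct when the markers lie on distinct positions.

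Leading dummy quantifiers lengthen such a prefix to any larger $k$. Also $q(f)\le\mathrm{cost}(f)$.

**Lemma 5** (Rules). *Rules (R1)–(R3) hold for both $\mathrm{cost}$ and $\mathrm{cost}_\mu$. Each increase is measured from the largest cost among the queries being combined.*

- **(R1)** *A distinction between mutually exclusive quantifier-free cases adds nothing.*
- **(R2)** *A negation adds at most $1$, and a strictly alternating block of $k$ quantifiers adds at most $k+1$. In particular, one quantifier adds at most $2$.*
- **(R3)** *A conjunction or disjunction of $s$ queries adds at most $2\lceil\log s\rceil$.*
- **(R4)** *A conjunction or disjunction of at most $\mu$ queries adds at most $2$ to $\mathrm{cost}_\mu$.*
- **(R5)** *If $R$ does not mention the markers, then $\mathrm{cost}_\mu(R)\le\mathrm{cost}(R)\le\mathrm{cost}_\mu(R)+2\mu$.*

*Proof.* (R1) is Lemma 3. For (R2), a negated prefix ends with $\exists$, so we append a dummy $\forall$. A new block needs at most one dummy quantifier between it and the old prefix.

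For (R3), the formula $(z=\mathsf{min}\wedge R)\vee(z\ne\mathsf{min}\wedge R')$ is a case distinction. Prefixing $\exists z$ gives $R\vee R'$, and prefixing $\forall z$ gives $R\wedge R'$. Now use a balanced binary tree.

For (R4), use the cases $z=p_i$ in the same way. The case in which $z$ is on none of the chosen markers is false for a disjunction and true for a conjunction. For (R5), quantify the markers existentially and require them to be distinct. ∎

Markers also let a single pebble carry many bits.

**Lemma 6** (Announcement). *There is a function $T(b)=(1+o(1))\,b/\log b$ with the following property. If $b\le n\log^2n$, then every Boolean combination of at most $b$ queries of cost at most $h$ has cost at most $h+T(b)$.*

*Proof.* For $b$ below an absolute constant, use disjunctive normal form with (R2) and (R3). Otherwise let $\mu=2^\lambda$ be the largest power of two with $\mu\le b/\log^2b$. Then $2\le\mu\le n$. Label the $\mu$ markers by the $\lambda$-bit words. Split the queries into $K=\lceil b/\lambda\rceil$ groups of $\lambda$, padding with trivial queries.

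Let $C_i$ say that a new variable $y_i$ lies on the marker whose label lists the truth values in group $i$. Once we know which marker $y_i$ is on, $C_i$ is a conjunction of $\lambda$ queries or their negations. Hence $\mathrm{cost}_\mu(C_i)\le h+3$.

Let $\Phi(\bar y)$ be the quantifier-free formula saying that all the $y_i$ lie on markers, and that the announced truth values satisfy the given Boolean combination. Consider
$$\exists y_1\forall y_2\exists y_3\cdots\ \Big[\Big(\Phi\wedge\bigwedge_{i\le K}C_i\Big)\ \vee\bigvee_{i\text{ even}}\Big(\neg C_i\wedge\bigwedge_{j<i}C_j\Big)\Big],$$
where the prefix has length $K$. In the evaluation game for this prefix, each player can always announce correctly, and the first to announce incorrectly loses. So the formula is equivalent to the Boolean combination.

By Lemma 5, its cost is at most $h+O(\log K)+(K+1)+2\mu$. Since $\lambda=(1-o(1))\log b$ and $\mu=o(b/\log b)$, this is $h+(1+o(1))\,b/\log b$. ∎

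## 4 Linear Orders

The queries in this section do not mention $S$.

### 4.1 Testing One Distance

The strategy of [2] compares a distance with a threshold, using one quantifier per halving. We obtain the same rate for an arbitrary set of distances.

As an example, consider the claim $v-u\in\{3,5,8\}$. The existential player may place a pebble $y$ on $u$, claiming that $v-u\in\{3\}$. Or he may place it further right, claiming that $y-u\in\{4\}$ and $v-y\in\{1,4\}$. All the new claims concern numbers up to $4$. In the second case, the opponent's next pebble both selects the claim she disputes and makes her halving move in it.

**Lemma 7** (Distance Lemma). *For $\ell\ge1$ and $X\subseteq\{0,\dots,\ell\}$, the query $v-u\in X$ has cost at most $\lceil\log\ell\rceil+2$.*

*Proof.* Call a set $Y$ of positive integers *$j$-bounded* if it contains all or none of the integers above $2^j$. For each such $Y$ we construct formulas
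$$E_Y(u,v)=\exists y\,[u\le y<v\wedge\psi],\qquad A_Y(u,v)=\forall y\,[u\le y<v\to\chi].$$
Each has $j+2$ strictly alternating quantifiers, and each is equivalent to $v-u\in Y$ whenever $u<v$. The complement of a $j$-bounded set is $j$-bounded, so we can obtain $A_Y$ by negating $E_{\overline Y}$. It remains to construct $E_Y$.

For $j=0$, take
$$\psi=\forall z\,\big[(y=u\wedge 1\in Y\wedge\neg(u<z<v))\ \vee\ (y>u\wedge 2\in Y)\big],$$
where $1\in Y$ and $2\in Y$ are fixed truth values.

Now let $Y$ be $(j+1)$-bounded, and put $H=2^j$. The three sets
$$Y_0=Y\cap[1,H],\qquad\{H\},\qquad Y_1=\{e\ge1:e+H\in Y\}$$
are $j$-bounded. Moreover, $v-u\in Y$ holds exactly when some $y$ with $u\le y<v$ satisfies
$$\big(y=u\wedge A_{Y_0}(u,v)\big)\ \vee\ \big(y>u\wedge A_{\{H\}}(u,y)\wedge A_{Y_1}(y,v)\big).$$
Give the leading universal variables of these three subformulas the same name $z$. The displayed condition is then equivalent to $\forall z$ followed by a distinction between three exclusive cases:

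- if $y=u$ and $u\le z<v$, continue with $A_{Y_0}(u,v)$;
- if $y>u$ and $u\le z<y$, continue with $A_{\{H\}}(u,y)$;
- if $y>u$ and $y\le z<v$, continue with $A_{Y_1}(y,v)$.

In all other cases the value is true. The three continuations have the same prefix, so Lemma 3 merges them. This gives $E_Y$ with $j+3$ alternating quantifiers.

Finally, take $j=\lceil\log\ell\rceil$ and $Y=X\setminus\{0\}$. One of $E_Y$ and $A_Y$ has a prefix ending with $\forall$. The cases $u=v$ and $u>v$ are handled by (R1). ∎

From now on, $x\in X$ abbreviates $x-\mathsf{min}\in X$.

### 4.2 Testing Several Positions

We first treat positions that are close to $\mathsf{min}$.

**Lemma 8** (Short Relations). *Let $P\ge1$ and $R\subseteq\{0,\dots,P\}^s$, and suppose $b=s(\log P+2)\le n\log^2n$. Then the query $\bar x\in R$ has cost at most $\log P+3+T(b)$.*

*Proof.* The query is a Boolean combination of the tests "$x_i\le P$" and "$x_i\le P$ and the $j$-th binary digit of $x_i$ is $1$". There are at most $b$ such tests. Apply Lemmas 7 and 6. ∎

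For the general case, put
$$\beta(r)=\frac{r\log n}{\log(r\log n)}.$$

**Theorem 9** (Arbitrary Relations). *Fix $\varepsilon>0$. For $1\le r\le n$, every relation $R\subseteq\{0,\dots,n-1\}^r$ has cost at most*
$$O_\varepsilon(r)+\max\{\log n,\ (1+\varepsilon)\beta(r)\}.$$
*In particular, if $r\le\frac12\log\log n$, the cost is at most $\log n+O(r)$.*

*Proof.* Fix an integer $k\ge2$ with $k/(k-1)<1+\varepsilon$, and let $P=\lfloor2n^{1/k}\rfloor$. By the prime number theorem, there are distinct primes $\rho_1,\dots,\rho_k$ between $n^{1/k}$ and $P$. Their product is at least $n$, so a position is determined by its residues. Let
$$R^*=\{(x_i\bmod\rho_j)_{i\le r,\,j\le k}:\bar x\in R\}\ \subseteq\ \{0,\dots,P\}^{rk}.$$
We claim that $\bar x\in R$ is equivalent to
$$\exists(a_{ij})\ \Big[\bar a\in R^*\ \wedge\ \bigwedge_{i,j}\ x_i-a_{ij}\in\{0,\rho_j,2\rho_j,\dots\}\Big].$$
If $\bar x\in R$, its residues are witnesses. Conversely, witnesses show that $\bar x$ has the same residues as some tuple in $R$, and so equals that tuple.

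Each divisibility test has cost at most $\log n+3$, by Lemma 7. For $\bar a\in R^*$, Lemma 8 applies with $b\le r(\log n+3k)$. Apart from an additive constant, it gives cost at most
$$\frac1k\log n+(1+o(1))\beta(r)\ \le\ \max\{\log n,\ (1+\varepsilon)\beta(r)\}.$$
The inequality holds because the left side is a convex combination of $\log n$ and $(1+o(1))\frac k{k-1}\beta(r)$. The conjunction and the $rk$ quantifiers add $O(rk)$.

For the last statement take $\varepsilon=1$, and note that $2\beta(r)\le2r\log n/\log\log n\le\log n$. ∎

## 5 Strings

### 5.1 Eliminating Numerical Predicates

A *numerical predicate* is any relation on positions. It may depend on $n$, but not on the string. The *height* of an FO formula is the height of its parse tree, in which each quantifier, negation and binary connective is a node.

**Theorem 10** (Elimination). *Fix $\varepsilon>0$ and let $1\le r\le n$. If $f$ is defined by a sentence of height $d$ with numerical predicates of arity at most $r$, then*
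$$q(f)\le2d+O_\varepsilon(r)+\max\{\log n,\ (1+\varepsilon)\beta(r)\}.$$
*If $r\le\frac12\log\log n$, then $q(f)\le\log n+O(d+r)$.*

*Proof.* Theorem 9 bounds the cost of each numerical atom, and the other atoms have cost $0$. By (R2) and (R3), each level of the parse tree adds at most $2$. ∎

Neither the length of the sentence nor the number of its predicates enters the bound.

**Corollary 11** (The Worth of Numerical Predicates). *Suppose $f$ is defined by a sentence with $k$ quantifiers and arbitrary numerical predicates, where $1\le k\le n/4$. Then $q(f)=O(\log n+\beta(k))$. If $k\le\frac18\log\log n$, then $q(f)\le\log n+O(k)$.*

*Proof.* The quantifier-free part is determined by the positions $x_1,\dots,x_k$ and the bits at $x_1,\dots,x_k$, $x_{k+1}=\mathsf{min}$ and $x_{k+2}=\mathsf{max}$. So for a suitable predicate $R$ of arity $2k+2$, it is equivalent to
$$\exists z_1\cdots\exists z_{k+2}\Big[R(\bar x,\bar z)\wedge\bigwedge_i\big(z_i=\mathsf{min}\leftrightarrow S(x_i)\big)\Big].$$
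The resulting sentence has height $O(k)$. Apply Theorem 10, noting that $k=O(\beta(k))$. ∎

With numerical predicates, $k$ quantifiers define any set of $n^{k-1}$ strings: guess a name for the string, and check every bit. Theorem C therefore shows that the first bound is optimal for $2\le k\le n/\log n$, and that the term $O(k)$ in the second is necessary.

### 5.2 From Circuits to Quantifiers

**Theorem 12** (Circuits). *Let $c$ be an integer with $1\le c\le\frac14\log\log n$. If $f$ has a circuit of size at most $n^c$ and depth $d\ge1$, then $q(f)\le\log n+O(cd)$.*

*Proof.* Name the nodes of the circuit by $c$-tuples of positions. Let the numerical predicates $\mathrm{And}$, $\mathrm{Or}$, $\mathrm{Wire}$ and $\mathrm{Out}$ describe it. Let $\mathrm{Pos}(\bar g,x)$, respectively $\mathrm{Neg}(\bar g,x)$, say that $\bar g$ is an input that is true whenever bit $x$ is $1$, respectively $0$. Define
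$$\varphi_0(\bar g)=\exists x\,\big[(\mathrm{Pos}(\bar g,x)\wedge S(x))\vee(\mathrm{Neg}(\bar g,x)\wedge\neg S(x))\big],$$
$$\varphi_{i+1}(\bar g)=\varphi_0(\bar g)\vee\big(\mathrm{Or}(\bar g)\wedge\exists\bar h\,[\mathrm{Wire}(\bar h,\bar g)\wedge\varphi_i(\bar h)]\big)\vee\big(\mathrm{And}(\bar g)\wedge\forall\bar h\,[\mathrm{Wire}(\bar h,\bar g)\to\varphi_i(\bar h)]\big).$$
By induction, $\varphi_i$ gives the value of each node of depth at most $i$. So $\exists\bar g\,[\mathrm{Out}(\bar g)\wedge\varphi_d(\bar g)]$ defines $f$. This sentence has height $O(cd)$ and arity at most $2c$, and Theorem 10 applies. ∎

For a non-integer $c$, as allowed in Theorem A, round up. The arity is then at most $\frac12\log\log n+2$, and Theorem 10 with $\varepsilon=\frac12$ gives the same bound.

For formulas, markers let us descend many levels in a constant number of moves.

**Theorem 13** (Formulas). *If $f$ has a formula of size $L\ge n$, then*
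$$q(f)\le\log n+O\Big(\frac{\log L}{\log\log n}\Big).$$

*Proof.* By Fact 2, we may assume that the formula has depth $\Delta=O(\log L)$. Put $h=\lfloor\frac12\log\log n\rfloor$, and use $\mu=2^h\le\sqrt{\log n}$ markers. We show that every subformula $G$ of depth at most $ih$ satisfies
$$\mathrm{cost}_\mu(G)\le\lceil\log n\rceil+4+11i.$$

For $i=0$, the literals for bit $a$ are $\exists x\,[x\in\{a\}\wedge S(x)]$ and $\exists x\,[x\in\{a\}\wedge\neg S(x)]$. Lemma 7 gives the bound.

For $i>0$, cut $G$ at depth $h$. This writes $G=F(G_1,\dots,G_s)$, where $s\le\mu$ and each $G_j$ has depth at most $(i-1)h$. Since $2^s\le n$, we can identify the assignments to the arguments of $F$ with the positions below $2^s$. Let $X$ be the set of assignments satisfying $F$, and let $X_{j,\sigma}$ be the set of those whose $j$-th bit is $\sigma$. Then
$$G\ \equiv\ \exists y\,\Big[y\in X\wedge\bigwedge_{j\le s}\big((y\in X_{j,1}\wedge G_j)\vee(y\in X_{j,0}\wedge\neg G_j)\big)\Big].$$
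Each test on $y$ has cost at most $\lceil\log n\rceil+2$. The negation adds $1$. Each of the five operations above it adds $2$, using (R4) for the conjunction over $j$. This completes the induction.

By (R5), $q(f)\le\lceil\log n\rceil+4+11\lceil\Delta/h\rceil+2\mu$. Since $L\ge n$, the theorem follows. ∎

This proves Theorem A. Rearranging the bound gives the following.

**Corollary 14** (Barrier). *Fix $\varepsilon>0$. If $q(f)\ge(1+\varepsilon)\log n$, then $f$ requires formulas of size $n^{\Omega(\varepsilon\log\log n)}$. If some language in $\mathsf{NP}$ needs $\log n+\omega(\log n/\log\log n)$ quantifiers for infinitely many $n$, then $\mathsf{NP}\not\subseteq\mathsf{NC}^1$.*

Theorem 13 and Corollary 14 also hold for ordered graphs, and for ordered structures over any fixed relational vocabulary. Only the base case changes: a literal addresses a bounded number of elements, which costs $\log n+O(1)$ by Lemma 7 and (R3).

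Parity and the $\mathsf{NC}^1$-complete regular languages [1] are the usual hard cases for small depth. Even they exceed $\log n$ by at most a constant, because their recursion shrinks the distances to be measured.

**Theorem 15** (Regular Languages). *If $f$ is the restriction to length $n$ of a language accepted by a deterministic automaton with $s$ states, then $q(f)\le\log n+O_s(1)$.*

*Proof.* Use $\mu$ markers, where $\mu\ge\max\{2^{14},s^2\}$ is a fixed power of two, and assume $n\ge s^{\mu+1}$. Let $\mathrm{Run}^\ell_{\sigma,\tau}(u)$ say that the factor of length $\ell$ starting at $u$ exists and takes state $\sigma$ to state $\tau$. Put $C=\lceil(\mu+1)\log s\rceil+2$. We show that, for $1\le\ell\le\mu^i$,
$$\mathrm{cost}_\mu(\mathrm{Run}^\ell_{\sigma,\tau})\le i\log\mu+C+14.$$

For $\ell=1$ the query is quantifier-free. Otherwise, cut the factor into at most $\mu$ nonempty pieces, with lengths $\ell_j\le\mu^{i-1}$ and offsets $o_j$. Code the sequences of states at the piece boundaries by positions below $s^{\mu+1}$. Let $X$ be the set of codes that start with $\sigma$ and end with $\tau$. Let $X_{j,\sigma',\tau'}$ be the set of codes that put $\sigma'$ and $\tau'$ at the two ends of piece $j$. The query is equivalent to
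$$\exists y\Big[y\in X\wedge\bigwedge_j\exists v\Big(v-u\in\{o_j\}\wedge\bigvee_{\sigma',\tau'}\big(y\in X_{j,\sigma',\tau'}\wedge\mathrm{Run}^{\ell_j}_{\sigma',\tau'}(v)\big)\Big)\Big].$$
By Lemma 7, the tests on $y$ and on $v-u$ cost at most $i\log\mu+C$. So do the recursive queries, by induction, because $\log\mu\ge14$. The seven operations add at most $14$.

Finally, take $\ell=n$, $u=\mathsf{min}$ and $i=\lceil\log_\mu n\rceil$. Form the disjunction over the accepting states, and apply (R5). ∎

### 5.3 From Quantifiers to Circuits

We now turn to converses. We will use the following normal form.

**Observation 16.** *A circuit of depth $D$ and fan-in at most $n$ is equivalent to $\exists y_1\forall y_2\cdots\exists y_{2D-1}\forall y_{2D}\ \Lambda_{\bar y}$, where each $y_i$ has $n$ values and each $\Lambda_{\bar y}$ is a literal or a constant.*

Indeed, use one pair of variables per level. At an OR gate the existential variable selects a child, at an AND gate the universal one does, and unused variables are ignored.

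For functions of large complexity, quantifier number and depth agree up to a constant factor.

**Proposition 17** (Quantifiers vs. Depth). *Let $D=D_n(f)\ge1$. Then*
$$(D-3)/2\ \le\ q(f)\ \le\ O(\log n+\beta(D)).$$
*In particular, if $D\ge n^\gamma$ for a fixed $\gamma>0$, then $q(f)=\Theta_\gamma(D)$.*

*Proof.* A prefix of $k$ quantifiers gives $k$ layers of gates of fan-in $n$. For fixed positions, the quantifier-free part depends on at most $k+2$ bits, so it has depth at most $k+3$. Thus $D\le2k+3$.

Conversely, express $\Lambda_{\bar y}$ in Observation 16 by a formula like $\varphi_0$ in Theorem 12. This gives a sentence of height $O(D)$ and arity $2D+1$. Disjunctive normal form shows that $D=O(n/\log n)$, so Theorem 10 applies. ∎

Near $\log n$, we need a lower bound that adds depth to the cost of addressing. We obtain it by hiding the input in long runs of zeros.

Fix $m\ge1$, and let $\ell$ be the largest power of two with $3m\ell\le n$, so that $\ell>n/(6m)$. For $a\in\{0,\dots,\ell-1\}^m$, let $e(a)$ be the $n$-bit string consisting of the $m$ *blocks*
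$$0^{\ell+a_i}\,1\,0^{2\ell-1-a_i}\qquad(i=1,\dots,m),$$
followed by zeros. Each block has length $3\ell$, with its one in the middle third. For a Boolean function $g$ of the $m\log\ell$ binary digits of $a$, let $f_g$ accept exactly the strings $e(a)$ with $g(a)=1$. Note that $D_n(g)\le m+1$.

**Theorem 18** (Unary Encodings). *For nonconstant $g$,*
$$\log(n/m)+\tfrac12D_n(g)-5\ \le\ q(f_g)\ \le\ \log n+O(D_n(g)+1).$$

*Proof.* **Upper Bound:** Let $D=D_n(g)$, and apply Observation 16. Suppose $\Lambda_{\bar y}$ is a literal about $a_i$. Let $R(\bar y,x)$ say that $x$ lies in the middle third of block $i$, at an offset that satisfies this literal. If $\Lambda_{\bar y}$ is a constant, let $R(\bar y,x)$ be that constant. On every $e(a)$, the formula $\exists x\,[S(x)\wedge R(\bar y,x)]$ has the value of $\Lambda_{\bar y}$.

A string is an encoding exactly when each middle third contains a single one and there are no other ones. This has a definition of absolutely bounded height with binary numerical predicates. The conjunction of the two sentences has height $O(D+1)$ and arity at most $2m+3$. Apply Theorem 10.

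**Lower Bound:** Let $j=\log\ell-1$. If block $i$ carries no pebble, then changing $a_i$ alters only two unpebbled stretches of zeros. Each has length at least $\ell-1\ge2^j$, not counting endpoints. By Fact 1, formulas with at most $j$ quantifiers do not detect the change. Since $g$ is nonconstant, it follows that $q(f_g)=j+t$ for some $t\ge1$.

Write an optimal sentence as $Q_1y_1\cdots Q_ty_t\ \psi$, where $\psi$ has $j$ quantifiers. For fixed positions $\bar y$, the truth of $\psi$ on $e(a)$ depends only on those $a_i$ whose blocks contain a pebble. There are at most $t$ of these. So $\psi$ is computed by at most $t$ layers of OR gates of fan-in $\ell$, which enumerate their values, above one layer of AND gates of fan-in at most $m\log\ell\le n$.

The $t$ outer quantifiers contribute $t$ more layers. Thus $D_n(g)\le2t+1$, and
$$q(f_g)\ge\log\ell-1+\tfrac12(D_n(g)-1)\ge\log(n/m)+\tfrac12D_n(g)-5.\qquad∎$$

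This is Theorem B. It ties even the additive constant to circuit lower bounds. Let $\mathcal L$ be a language decidable in time $2^{O(N)}$ on $N$-bit inputs. For each $n$, take $g$ to be its restriction to length $N=m\log\ell$. The functions $f_g$ then form a sparse language $U_m(\mathcal L)$ in $\mathsf P$.

**Corollary 19** (Additive Constants in $\mathsf P$).

1. *If $\mathcal L$ requires fan-in-two circuits of size $2^{\gamma N}$ for all large $N$, then $U_m(\mathcal L)$ needs at least $\log n+\gamma m/2-\log m-5$ quantifiers.*
2. *If $\mathcal L$ has depth-three circuits of size $2^{o(N)}$, then $U_m(\mathcal L)$ needs at most $\log n+O(1)$ quantifiers, with a constant independent of $m$ and $\mathcal L$.*

*Proof.* A circuit of fan-in $n$ and depth $D\le m+1$ unfolds into a fan-in-two circuit of size $O(n^D)=O_m(2^{DN/m})$. So in the first case $D_n(g)\ge\gamma m$ for large $n$. In the second case the given circuits have size at most $2^{N/m}\le n$, so $D_n(g)\le3$. Apply Theorem 18. ∎

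The first hypothesis is the standard derandomization assumption of [9]. Under it, no single additive constant serves all of $\mathsf P$. Proving this unconditionally through the languages $U_m(\mathcal L)$ would give a depth-three lower bound of $2^{\Omega(N)}$ for infinitely many $N$. The strongest explicit bound we know of is $2^{\Omega(\sqrt{N\log N})}$ [10].

### 5.4 Separating a Set of Given Size from All Other Strings

**Proposition 20** (One vs. All). *We have $\log n-O(1)\le Q(n,1)\le\lceil\log n\rceil+3$.*

*Proof.* Let $X_1$ and $X_0$ be the sets of positions of the ones and zeros of the string. It is defined by
$$\forall x\,\big[(S(x)\wedge x\in X_1)\vee(\neg S(x)\wedge x\in X_0)\big].$$
By Lemma 7 and (R1), the bracket has cost at most $\lceil\log n\rceil+2$. The lower bound is in [2], and also follows from Theorem 18 with $m=1$. ∎

Each further factor of $n$ in the size of the set costs about one more quantifier.

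**Theorem 21** (Polynomially Many vs. All). *For each fixed integer $c\ge1$,*
$$\log n+c-2\log c-5\ \le\ Q(n,n^c)\ \le\ \log n+c+O(1).$$

*Proof.* **Upper Bound:** Put $P=\lceil n^{c/(c+1)}\rceil+1$ and $B=\lceil\sqrt n\rceil$. Give the strings in the set distinct names $\bar y\in\{0,\dots,P\}^{c+1}$. For $\sigma\in\{0,1\}$, let $R_\sigma$ consist of the tuples $(\bar y,\ x\bmod B,\ x\bmod(B+1))$ such that $\bar y$ names a string with bit $\sigma$ at position $x$. By Lemma 8, the cost of $R_\sigma$ is at most
$$\frac c{c+1}\log n+O_c\Big(\frac{\log n}{\log\log n}\Big)\le\log n.$$
The two residues determine $x$, so the set is defined by
$$\exists\bar y\ \forall x\,\exists a\,\exists a'\,\Big[x-a\in B\mathbb N\ \wedge\ x-a'\in(B+1)\mathbb N\ \wedge\ \big((S(x)\wedge R_1(\bar y,a,a'))\vee(\neg S(x)\wedge R_0(\bar y,a,a'))\big)\Big].$$
The part after $\exists\bar y$ has cost $\log n+O(1)$, and $\bar y$ has $c+1$ variables.

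**Lower Bound:** Use the encoding of Section 5.3 with $m=c$. Each $f_g$ has at most $\ell^m\le n^c$ ones. Put $t=m-1$ and $j=\lfloor\log(\ell/2m)\rfloor$.

Consider a string $e(a)$ carrying $t$ pebbles. Its *landmarks* are the endpoints, the ones and the pebbles. A *gap* is the stretch of zeros strictly between consecutive landmark positions. The *sketch* of the board records the order type of the landmarks and the length of every gap, truncated at $2^j$. By Fact 1, boards with the same sketch agree on all formulas with at most $j$ quantifiers.

Every maximal run of zeros has length at least $\ell$. If it contains $p\le t$ pebbled positions other than endpoints, it splits into $p+1\le m$ gaps of total length at least $\ell-m$. One of these has length at least $(\ell-m)/m\ge2^j$. So the run has at most $p$ gaps shorter than $2^j$, and the whole board has at most $t$. The number of sketches is therefore $O_m(\ell^{m-1})$.

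The behavior of a sentence with $t+j$ quantifiers on the strings $e(a)$ is determined by its first $t$ quantifiers and by the set of sketches satisfying the rest. There are at most $2^{O_m(\ell^{m-1})}$ such behaviors, but there are $2^{\ell^m}$ functions $g$. For large $n$, some $g$ therefore satisfies
$$q(f_g)\ge t+j+1=m+j\ge\log n+m-2\log m-5.\qquad∎$$

Finally, we find the leading term for all sizes. It stays at $\log n$ until $N$ reaches about $n^{\log\log n}$.

**Theorem 22** (Any Number vs. All). *As $n\to\infty$, uniformly for $4\le N\le2^n$,*
$$Q(n,N)=(1+o(1))\,M,\qquad\text{where }M=\max\Big\{\log n,\ \frac{\log N}{\log\log N}\Big\}.$$

*Proof.* **Lower Bound:** Proposition 20 gives $\log n-O(1)$. For the other term we count, as in [2]. There are at most $(2k+4)^{k+2}$ atomic types of $k$ variables and two constants, since a type is specified by a rank and a bit for each term. So sentences with $k$ quantifiers define at most $2^{k+(2k+4)^{k+2}}$ functions. At least $2^N$ functions have at most $N$ ones. Hence $k=Q(n,N)$ satisfies $k+(2k+4)^{k+2}\ge N$, which gives $k\ge(1-o(1))\log N/\log\log N$ as $N\to\infty$.

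**Upper Bound:** First suppose $\log N\le\log^2n$. Name the strings by tuples of $r-1=\lceil\log N/\log n\rceil$ positions. Using numerical predicates of arity at most $r$, a sentence of height $r+O(1)$ guesses a name and checks every bit. We have
$$r\le\frac{\log N}{\log n}+2=o(M),\qquad\beta(r)\le\frac{\log N}{\log\log N}+\frac{2\log n}{\log\log n}\le(1+o(1))M.$$
Theorem 10 gives $(1+\varepsilon+o(1))M$ quantifiers for every fixed $\varepsilon>0$.

Now suppose $\log N>\log^2n$, so that $\log n=o(M)$. Here we use the preprocessing method of [2]. Name the strings by words of $b=\lceil\log N\rceil$ bits, and take $\mu$ and $K$ as in the proof of Lemma 6. Existentially quantify $\mu$ distinct markers, and $K$ variables that spell a name on them. By (R1), we can then branch on the name and apply the sentence of Proposition 20 for the named string, rejecting if no string is named. The total is $\mu+K+\log n+O(1)=(1+o(1))M$. ∎

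This completes the proof of Theorem C.

## 6 Conclusions & Open Problems

A sentence about strings needs to pay for addressing only once. For small circuits, the additional number of quantifiers is bounded in terms of depth, and on unary encodings depth also bounds it from below. Several questions remain.

- Does some language in $\mathsf{NP}$ need $\log n+\omega(1)$ quantifiers? Corollary 14 does not cover such a small excess, and Corollary 19 concerns only unary encodings.
- Is the term $O(\log n/\log\log n)$ necessary for $\mathsf{NC}^1$? It is unnecessary for the regular $\mathsf{NC}^1$-complete languages, by Theorem 15.
- Can every language in $\mathsf{NL}$ be defined with $(1+o(1))\log n$ quantifiers?
- Can the $O(\log c)$ gap in Theorem 21 be closed?
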